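\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Elliptic complements of subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simply-connected complement of real affine subspaces is shown either to be
a product of spheres up to homotopy or, after looping, to have a wedge of two
spheres as a retract. This determines which complements are elliptic, with no
hypothesis on the intersection lattice. It also proves the conjectures of
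Moore, Avramov--F\'elix and Huang--Theriault for all such complements.
\end{abstract}

\maketitle

\section{Introduction}

The rational dichotomy divides simply-connected finite $CW$-complexes into two
very different classes~\cite{FHT}. Such a complex $X$ is \emph{elliptic} if
$\pi_{*}(X)\otimes\Q$ is finite dimensional. Otherwise it is
\emph{hyperbolic}, and its rational homotopy groups grow exponentially. For a
family of spaces built from combinatorial data, one would like to read the
dichotomy off from that data.

An \emph{arrangement} is a finite set $\A=\{A_{1},\ldots,A_{m}\}$ of proper
affine subspaces of $\R^{n}$, none contained in another. Its \emph{complement}
$M(\A)=\R^{n}\setminus\bigcup_{i}A_{i}$ has the homotopy type of a finite
complex, and is simply-connected exactly when every $A_{i}$ has codimension at
least $3$.
\medskip

\noindent\textbf{Problem}: Determine the arrangements whose complement is
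simply-connected and elliptic.
\medskip

Call $\A$ \emph{transversal} if $\bigcap_{i}A_{i}$ is non-empty and its
codimension is the sum of the codimensions of the $A_{i}$. The complement is
then homotopy equivalent to a product of spheres, so the question is whether
there are any other examples. Two families are known to contain none.
Debongnie~\cite{D1} proved this for complex arrangements whose intersection
lattice is geometric. For arrangements of complex coordinate subspaces, whose
complements are moment-angle complexes up to homotopy, it is due to Bahri,
Bendersky, Cohen and Gitler~\cite{BBCG}. Hao, Sun and Theriault~\cite{HST}
gave an integral proof that covers generalized moment-angle complexes. To our
knowledge the general case has remained open, for complex as well as for real
arrangements. When the lattice is geometric, Poincar\'e duality for the
complement already forces transversality~\cite{D1}. This fails for other
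lattices, as hyperbolic moment-angle manifolds show. The arguments for
coordinate subspaces, on the other hand, rely on a description of the
complement as a polyhedral product.

The problem is tied to three conjectures about a simply-connected finite
complex $X$. Moore's Conjecture says that the $p$-torsion in $\pi_{*}(X)$ has
a finite exponent for every prime $p$ if $X$ is elliptic, and for no prime if
$X$ is hyperbolic. The Avramov--F\'elix Conjecture says that if $X$ is
hyperbolic then $\pi_{*}(\Omega X)\otimes\Q$ contains a free Lie algebra on
two generators. For the third, let $t_{k}$ be the number of $\Z/p^{r}$
summands in $\bigoplus_{i\leq k}\pi_{i}(X)$. Following~\cite{HW}, call $X$
\emph{$\Z/p^{r}$-hyperbolic} if $\liminf_{k}(\ln t_{k})/k>0$. Huang and
Theriault~\cite[Conjecture 1.6]{HT} conjecture that a hyperbolic $X$ is
$\Z/p^{r}$-hyperbolic for all primes $p$ and all $r\geq 1$. Among complements
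of arrangements, Moore's Conjecture was proved for generalized moment-angle
complexes in~\cite{HST}, and the Avramov--F\'elix Conjecture for geometric
lattices in~\cite{D2}. The Huang--Theriault Conjecture was proved for
generalized moment-angle complexes and for configuration spaces of Euclidean
space in~\cite{B}. Recent work treats further polyhedral products~\cite{E}
and, away from finitely many primes, certain punctured
manifolds~\cite{Hu,BCHST}.

We solve the problem for all arrangements, in an integral form.

\begin{theorem}
\label{intromain}
Let $\A=\{A_{1},\ldots,A_{m}\}$ be an arrangement in $\R^{n}$ in which $A_{i}$
has codimension $c_{i}\geq 3$. Then:
\begin{itemize}
\item[(a)] if $\A$ is transversal, $M(\A)\simeq\prod_{i=1}^{m}S^{c_{i}-1}$;
\item[(b)] if $\A$ is not transversal, there is a map
  $f\colon S^{a}\vee S^{b}\to M(\A)$, with $2\leq a\leq b<3n$, such that
  $\Omega f$ has a left homotopy inverse.
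\end{itemize}
In particular, $M(\A)$ is elliptic if and only if $\A$ is transversal.
\end{theorem}

Ellipticity is therefore decided by one system of linear equations. A
coordinate arrangement has one member for each minimal missing face of a
simplicial complex, and is transversal when those faces are pairwise disjoint,
so the criterion in~\cite{HST} is a special case. Members of real codimension
two are not considered, since the complement is then not simply-connected.

The three conjectures follow, with no primes excluded.

\begin{theorem}
\label{introconj}
Let $\A$ be an arrangement in $\R^{n}$ whose complement $M$ is
simply-connected. Then:
\begin{itemize}
\item[(a)] Moore's Conjecture holds for $M$;
\item[(b)] the Avramov--F\'elix Conjecture holds for $M$;
\item[(c)] the Huang--Theriault Conjecture holds for $M$. More precisely, if
  $M$ is hyperbolic then $\liminf_{k}(\ln t_{k})/k\geq(\ln 2)/3n$ for every
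  prime $p$ and every $r\geq 1$.
\end{itemize}
\end{theorem}

The strategy comes from Hao, Sun and
Theriault~\cite[Proposition 4.1 and Theorem 4.2]{HST}. They restrict to the
full subcomplex spanned by two overlapping minimal missing faces and fill in
all the other minimal missing faces. The resulting polyhedral product is simple
enough to retract onto a wedge that maps into the original space. Here,
restriction becomes localization at an intersection, and filling in becomes the
deletion of all but a few subspaces. The step with no counterpart is the map
into the original space, which in~\cite{HST} is induced by an inclusion of
subcomplexes. We obtain it by obstruction theory, after showing that a minimal
localization which fails to be transversal is in general position.

As an illustration, take four complex linear subspaces of $\C^{7}$ in general
position, of complex codimensions $2$, $2$, $2$ and $4$. Any two of them are
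transversal, so this is not a coordinate arrangement in any basis. The
intersection lattice has maximal chains of different lengths, so it is not
geometric. Theorem~\ref{intromain} shows that the complement is hyperbolic, and
the proof of Proposition~\ref{genericretract} exhibits $S^{3}\vee S^{11}$ as a
retract of it.

\section{Arrangement ingredients}
\label{sec:arr}

Here we construct the retractions, assuming that suitable maps into the
complement exist. The outcome is Proposition~\ref{detect}.

For inductive purposes we work with equations rather than subspaces. A
\emph{system} is a list of affine maps $\pi_{i}\colon V\to E_{i}$, indexed by
$[m]=\{1,\ldots,m\}$, where $V$ is a finite dimensional real affine space and
$E_{i}$ is a Euclidean vector space of dimension $c_{i}\geq 3$. Put
$A_{i}=\pi_{i}^{-1}(0)$. From now on an arrangement means a system in which
every $\pi_{i}$ is onto and no $A_{i}$ is contained in another. For
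$S\subseteq[m]$ define
\[
A_{S}=\bigcap_{i\in S}A_{i},\qquad
M_{S}=V\setminus\bigcup_{i\in S}A_{i},\qquad
c(S)=\sum_{i\in S}c_{i},\qquad d(S)=c(S)-|S|.
\]
Let $\pi_{S}\colon V\to\bigoplus_{i\in S}E_{i}$ have components $\pi_{i}$. Let
$T_{S}=\prod_{i\in S}S^{c_{i}-1}$ be the product of the unit spheres of the
$E_{i}$, which has dimension $d(S)$. Let
\[q_{S}\colon M_{S}\longrightarrow T_{S}\]
have components $q_{i}=\pi_{i}/\|\pi_{i}\|$. When $S=[m]$ we write $M$, $T$ and
$q$. The restriction of $q_{S}$ to $M$ is also written $q_{S}$.

Call $S$ \emph{independent} if $\pi_{S}$ is onto, and \emph{dependent}
otherwise. Independence means that $A_{S}$ is non-empty of codimension $c(S)$,
so an arrangement is transversal exactly when $[m]$ is independent. If $S$ is
independent then $M_{S}$ is the product of $\prod_{i\in S}(E_{i}\setminus 0)$
and an affine space, so $q_{S}$ is a homotopy equivalence.

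Say that a map $f$ is \emph{loop split} if $\Omega f$ has a left homotopy
inverse. A composite of loop split maps is loop split, and if $g\circ f$ is
loop split then so is $f$. Suppose that $F\to E\to B$ is a homotopy fibration
of simply-connected spaces and $\Omega E\to\Omega B$ has a right homotopy
inverse. Then loop multiplication gives
$\Omega F\times\Omega B\simeq\Omega E$, so $F\to E$ is loop split.

The \emph{fat wedge} in a product of spheres consists of the points with at
least one coordinate at the basepoint. It is the complement of the open top
cell. Write $\iota\colon W_{S}\to T_{S}$ for the inclusion of the fat wedge in
$T_{S}$.

\begin{lemma}
\label{fatwedge}
Let $\iota\colon W\to\prod_{i=1}^{k}S^{e_{i}}$ be the inclusion of the fat
wedge, where $k\geq 2$ and each $e_{i}\geq 2$. Then:
\begin{itemize}
\item[(a)] any $h\colon W\to W$ with $\iota\circ h\simeq\iota$ is a homotopy
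  equivalence;
\item[(b)] there is a loop split map $S^{a}\vee S^{b}\to W$ with
  $2\leq a\leq b\leq 3\dim W$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\iota$ is injective in homology, $h$ induces the identity in homology.
As $W$ is simply-connected, (a) follows.

By Porter's theorem~\cite{P} (see also \cite[Theorem 2.1 and Lemma 2.5]{HST}),
the homotopy fibre of $\iota$ is
\[F\simeq\Sigma^{k-1}\Omega S^{e_{1}}\wedge\cdots\wedge\Omega S^{e_{k}}.\]
Multiplying the loops on the inclusions $S^{e_{i}}\to W$ gives a right homotopy
inverse for $\Omega\iota$, so $F\to W$ is loop split. By the James
splitting~\cite{J1}, $F$ is a wedge of spheres with one summand of dimension
$k-1+\sum_{i}j_{i}(e_{i}-1)$ for each choice of $j_{1},\ldots,j_{k}\geq 1$.
Suppose that $e_{1}$ is the least of the $e_{i}$. Then $S^{a}\vee S^{b}$ is a
retract of $F$ for $a=\sum_{i}e_{i}-1$ and $b=a+e_{1}-1$. Finally,
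$\dim W=\sum_{i>1}e_{i}\geq e_{1}$, so $b\leq\dim W+2e_{1}\leq 3\dim W$.
\end{proof}

The next lemma replaces restriction to a full subcomplex. It is the familiar
localization argument for hyperplane arrangements; compare~\cite{OT}.

\begin{lemma}
\label{localize}
Let $X=A_{S}$ be non-empty and let $I=\{i\mid X\subseteq A_{i}\}$. Then the
inclusion $M\to M_{I}$ has a right homotopy inverse.
\end{lemma}

\begin{proof}
Finitely many proper affine subspaces cannot cover $X$, so some $x\in X$ lies
in no $A_{j}$ with $j\notin I$. Choose an open ball $U$ centred at $x$ that
misses all these $A_{j}$. Then $M\cap U=M_{I}\cap U$. Each $A_{i}$ with
$i\in I$ passes through $x$, so radial contraction shows that the composite
$M\cap U\to M\to M_{I}$ is a homotopy equivalence.
\end{proof}

In an arrangement, taking $X=A_{i}$ gives $I=\{i\}$. Hence there is a
\emph{meridian} $\mu_{i}\colon S^{c_{i}-1}\to M$ with
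$q_{i}\circ\mu_{i}\simeq 1$.

Deleting subspaces replaces filling in faces. The target that remains is
controlled by the following lemma.

\begin{lemma}
\label{fill}
In any system, if $S$ is dependent then there is a map
$g\colon M_{S}\to W_{S}$ with $\iota\circ g\simeq q_{S}$.
\end{lemma}

\begin{proof}
The image of $\pi_{S}$ is a proper affine subspace. So there are linear forms
$\lambda_{i}$ on $E_{i}$, not all zero, such that
$\sum_{i\in S}\lambda_{i}(\pi_{i}(v))$ has a constant value $\beta$ on $V$.
Changing all the signs if necessary, assume that $\beta\leq 0$. Choose unit
vectors $u_{i}\in E_{i}$ with $\lambda_{i}(u_{i})>0$ whenever
$\lambda_{i}\neq 0$. If $q_{S}(v)=(u_{i})_{i\in S}$ then each $\pi_{i}(v)$ is a
positive multiple of $u_{i}$, which forces $\beta>0$. Thus $q_{S}$ misses a
point of $T_{S}$. After composing with rotations of the spheres, we may assume
that this point is in the open top cell. Its complement then deformation
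retracts onto $W_{S}$.
\end{proof}

For $|S|\geq 2$, a \emph{lift of $W_{S}$} is a map $f\colon W_{S}\to M$ such
that $q\circ f$ is homotopic to the inclusion
$W_{S}\subseteq T_{S}\subseteq T$.

\begin{proposition}
\label{detect}
Let $f\colon W_{S}\to M$ be a lift of $W_{S}$ for an arrangement.
\begin{itemize}
\item[(a)] If $S$ is dependent then $f$ has a left homotopy inverse.
\item[(b)] Suppose that $V$ is a vector space, all the $\pi_{i}$ are linear and
  $\pi_{S}$ is an isomorphism. If there is a $j\notin S$ such that
  $(S\setminus\{i\})\cup\{j\}$ is independent for all $i\in S$, then $f$ is
  loop split.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), let $h$ be the composite $W_{S}\to M\to M_{S}\to W_{S}$ of $f$, the
inclusion, and the map from Lemma~\ref{fill}. Then
$\iota\circ h\simeq q_{S}\circ f\simeq\iota$, so $h$ is a homotopy equivalence
by Lemma~\ref{fatwedge}~(a).

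For (b), we use an analogue of the Fadell--Neuwirth fibration~\cite{FN}.
Identify $V$ with $\bigoplus_{i\in S}E_{i}$ by $\pi_{S}$, and let
$\phi_{i}\colon E_{i}\to E_{j}$ be the restriction of $\pi_{j}$. Since
$E_{i}=A_{S\setminus\{i\}}$, the hypothesis says that each $\phi_{i}$ is onto.
Choose splittings $E_{i}\cong E_{j}\oplus\ker\phi_{i}$ in which $\phi_{i}$ is
the projection, and let $GL(E_{j})$ act on the first summands. This action
preserves $M_{S\cup\{j\}}$, and
\[\pi_{j}\colon M_{S\cup\{j\}}\longrightarrow E_{j}\setminus 0\]
is an equivariant map to a homogeneous space. It is therefore a fibre bundle.
The meridian $\mu_{j}$ gives it a right homotopy inverse.

The fibre over $u\neq 0$ is the complement $P$ of the system obtained by
restricting the $\pi_{i}$, for $i\in S$, to the affine space $\pi_{j}^{-1}(u)$.
As $|S|\geq 2$, each pair $\{i,j\}$ is independent. So the subspaces removed
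have codimensions $c_{i}\geq 3$, and $P$ is simply-connected. The inclusion
$\kappa\colon P\to M_{S\cup\{j\}}$ is thus loop split. Also $A_{S}=\{0\}$ misses
$\pi_{j}^{-1}(u)$, so $S$ is dependent in the restricted system.
Lemma~\ref{fill} gives $g\colon P\to W_{S}$ with
$\iota\circ g\simeq q_{S}\circ\kappa$.

Let $f'$ be $f$ followed by the inclusion of $M$ in $M_{S\cup\{j\}}$. Since
$j\notin S$, the map $q_{j}\circ f$ is null homotopic. Hence
$f'\simeq\kappa\circ f''$ for some $f''\colon W_{S}\to P$. Now
$\iota\circ g\circ f''\simeq q_{S}\circ f\simeq\iota$, so $g\circ f''$ is a
homotopy equivalence by Lemma~\ref{fatwedge}~(a). Therefore $f''$ is loop
split. It follows that $f'$, and then $f$, is loop split.
\end{proof}

\section{Cohomological ingredients}
\label{sec:cohomology}

To produce lifts we need the connectivity of $q\colon M\to T$. We compute the
integral cohomology of $M$, together with the map $q^{*}$, for two kinds of
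system. The groups themselves can be obtained from the Goresky--MacPherson
formula~\cite{GM}. The bases are found by deletion and restriction, in the
manner of the broken circuit basis for hyperplane arrangements~\cite{OT}.

Let $x_{i}\in H^{c_{i}-1}(M)$ be the pullback along $q_{i}$ of a generator, and
put $x_{S}=\prod_{i\in S}x_{i}\in H^{d(S)}(M)$, with the factors in increasing
order. The $x_{S}$ are the images under $q^{*}$ of a basis of $H^{*}(T)$.

Suppose that $\pi_{m}$ is onto. The \emph{deleted} system consists of
$\pi_{1},\ldots,\pi_{m-1}$, and has complement $M'=M_{[m-1]}$. The
\emph{restricted} system consists of the same maps on $A_{m}$, and has
complement $M''=M'\cap A_{m}$. Then $M''$ is a closed submanifold of $M'$ with
trivial normal bundle of rank $c_{m}$, and $M=M'\setminus M''$. The Thom
isomorphism turns the cohomology sequence of $(M',M)$ into an exact sequence
\begin{equation}
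\label{gysin}
\cdots\longrightarrow H^{k}(M')\longrightarrow H^{k}(M)
\stackrel{\rho}{\longrightarrow}H^{k-c_{m}+1}(M'')\longrightarrow
H^{k+1}(M')\longrightarrow\cdots.
\end{equation}
This is natural for the open inclusions $M'\subseteq M_{S}$ with
$S\subseteq[m-1]$. The coboundary of $x_{m}$ is a Thom class, so
\begin{equation}
\label{residue}
\rho(x_{S\cup\{m\}})=\pm x_{S}\qquad\mbox{for $S\subseteq[m-1]$}.
\end{equation}
If $\rho$ is onto then~(\ref{gysin}) breaks into short exact sequences. In that
case a basis of $H^{*}(M')$, together with lifts of a basis of $H^{*}(M'')$,
is a basis of $H^{*}(M)$.

A system has \emph{normal crossings} if every $S$ with $A_{S}\neq\emptyset$ is
independent.

\begin{proposition}
\label{ncbasis}
For a system with normal crossings, $H^{*}(M)$ is free with basis
$\{x_{S}\mid A_{S}\neq\emptyset\}$.
\end{proposition}

\begin{proof}
Induct on $m$. If $m=0$ then $M=V$. If $A_{m}$ is empty then deleting it
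changes neither $M$ nor the proposed basis. Otherwise $\pi_{m}$ is onto, and
the deleted and restricted systems both have normal crossings. By induction,
$H^{*}(M'')$ has a basis consisting of the $x_{S}$ with $S\subseteq[m-1]$ and
$A_{S\cup\{m\}}\neq\emptyset$. By~(\ref{residue}) these lift to the classes
$\pm x_{S\cup\{m\}}$. So $\rho$ is onto, and the result follows from the
inductive hypothesis for $M'$.
\end{proof}

A system with $m\geq 1$ is \emph{generic} if $V$ is a vector space of dimension
$n\geq 0$, each $\pi_{i}$ is linear, and every $\pi_{S}$ has rank
$\min(c(S),n)$. In particular $S$ is independent exactly when $c(S)\leq n$. We
always order a generic system so that $c_{1}\leq c_{i}$ for all $i$. Define two
families of subsets of $[m]$ by
\begin{align*}
\X&=\{S\mid c(S)<n\}\cup\{S\mid c(S)=n\mbox{ and }1\in S\},\\
\Y&=\{S\mid 1\in S\mbox{ and }c(S\setminus\{1\})<n<c(S)\}.
\end{align*}

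\begin{proposition}
\label{genericbasis}
For a generic system there are classes $y_{S}\in H^{n-|S|}(M_{S})$, for
$S\in\Y$, such that $H^{*}(M)$ is free with basis
\[\{x_{S}\mid S\in\X\}\cup\{y_{S}|_{M}\mid S\in\Y\}.\]
\end{proposition}

\begin{proof}
Induct on $m$, for all $n$ at once. Let $m=1$. If $n=0$ then $M$, $\X$ and $\Y$
are all empty. If $0<n<c_{1}$ then $M=V\setminus 0\simeq S^{n-1}$, while
$\X=\{\emptyset\}$ and $\Y=\{\{1\}\}$. If $n\geq c_{1}$ then $q_{1}$ is a
homotopy equivalence, $\X=\{\emptyset,\{1\}\}$ and $\Y$ is empty. The assertion
holds in each case.

Let $m\geq 2$. If $c_{m}>n$ then $A_{m}=\{0\}\subseteq A_{1}$, so $M=M'$. No
member of $\X$ or $\Y$ contains $m$, and the inductive hypothesis applies
directly. So assume that $c_{m}\leq n$. Then $\pi_{m}$ is onto and $A_{m}$ has
dimension $n''=n-c_{m}$. For $S\subseteq[m-1]$, the rank of $\pi_{S}$ on
$A_{m}$ is
\[\min(c(S)+c_{m},n)-c_{m}=\min(c(S),n'').\]
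Thus the restricted system is generic, as is the deleted one. Write
$\X'',\Y''$ and $\X',\Y'$ for their families. From the definitions,
\[
\X=\X'\sqcup\{S\cup\{m\}\mid S\in\X''\},\qquad
\Y=\Y'\sqcup\{S\cup\{m\}\mid S\in\Y''\}.
\]
It remains to lift the basis of $H^{*}(M'')$ through $\rho$. For the classes
$x_{S}$ this is~(\ref{residue}).

Let $S\in\Y''$, and let $y''_{S}\in H^{n''-|S|}(M_{S}\cap A_{m})$ be the class
given by induction. Apply~(\ref{gysin}) to the system indexed by $S\cup\{m\}$.
The obstruction to lifting $y''_{S}$ lies in $H^{n-|S|}(M_{S})$. Now
\[c(S)=c(S\setminus\{1\})+c_{1}<n''+c_{1}\leq n,\]
where the last step uses $c_{1}\leq c_{m}$. So $S$ is independent in $V$, and
$M_{S}\simeq T_{S}$ with $\dim T_{S}=c(S)-|S|<n-|S|$. The obstruction group is
therefore zero. Choose $y_{S\cup\{m\}}\in H^{n-|S|-1}(M_{S\cup\{m\}})$ with
$\rho(y_{S\cup\{m\}})=y''_{S}$. By naturality, its restriction to $M$ lifts the
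restriction of $y''_{S}$ to $M''$. This completes the induction.
\end{proof}

\begin{corollary}
\label{dimension}
For a generic arrangement and $B\in\Y$, we have $n-|B|\geq 2$, and $M_{B}$ is
homotopy equivalent to a $CW$-complex of dimension at most $n-|B|$.
\end{corollary}

\begin{proof}
Since $c_{1}$ is minimal, every $i\in B$ satisfies
$c(B\setminus\{i\})\leq c(B\setminus\{1\})<n$. Hence no proper subset of $B$ is
in $\Y$, and
\[d(B\setminus\{i\})=c(B\setminus\{i\})-|B|+1\leq n-|B|.\]
In an arrangement $c_{1}\leq n$, so $|B|\geq 2$ and the left side is at least
$2$. Proposition~\ref{genericbasis}, applied to the system indexed by $B$,
shows that $H^{*}(M_{B})$ is free and vanishes above degree $n-|B|$. The same
then holds for homology. As $M_{B}$ is simply-connected, it has a cell
structure, up to homotopy, with one cell for each element of a basis of its
homology~\cite[Proposition 4C.1]{Ha}.
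\end{proof}

The cohomology calculations will be converted to homotopy as follows.

\begin{lemma}
\label{connectivity}
For an arrangement, suppose that $H^{*}(M)$ is free and that $q^{*}$ is an
isomorphism in degrees less than $s$ and a split injection in degree $s$. Then:
\begin{itemize}
\item[(a)] every map to $T$ from a $CW$-complex of dimension at most $s$ lifts
  through $q$ up to homotopy;
\item[(b)] every $z\in H_{s}(M)$ with $q_{*}(z)=0$ is the Hurewicz image of a
  map $\alpha\colon S^{s}\to M$ for which $q\circ\alpha$ is null homotopic.
\end{itemize}
\end{lemma}

\begin{proof}
The homology of $M$ is free and dual to its cohomology. So $q_{*}$ is an
isomorphism below degree $s$ and onto in degree $s$. Regard $q$ as an
inclusion. Both spaces are simply-connected, so the relative Hurewicz theorem
shows that $(T,M)$ is $s$-connected and that
$\pi_{s+1}(T,M)\cong H_{s+1}(T,M)$. The first statement gives~(a). For (b),
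write $z$ as the boundary of a class in $H_{s+1}(T,M)$, and let $\alpha$ be the
boundary of the corresponding class in $\pi_{s+1}(T,M)$.
\end{proof}

\section{The dichotomy}
\label{sec:dichotomy}

Both theorems of the Introduction will be deduced from Theorem~\ref{main},
which maps a fat wedge into the complement. We first prove it for the two kinds
of arrangement studied in Section~\ref{sec:cohomology}. Fat wedges also occur
in Hattori's description of complements of complex hyperplanes in general
position~\cite{Hat}. Throughout, $n=\dim V$, and a fat wedge is formed from at
least two simply-connected spheres. A wedge of two such spheres is an example.

\begin{proposition}
\label{ncretract}
If an arrangement has normal crossings and is not transversal, then $M$ has a
fat wedge of dimension less than $n$ as a retract.
\end{proposition}

\begin{proof}
Choose a dependent set $S$ for which $t=d(S)$ is least. Single indices are
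independent, so $|S|\geq 2$. Every set $R$ with $d(R)<t$ is independent, so by
Proposition~\ref{ncbasis} the map $q^{*}$ is an isomorphism in degrees less
than $t$. The dimension of $W_{S}$ is the largest of the numbers
$d(S\setminus\{i\})$. It is at most $t-2$. It is also less than $n$, because
each $S\setminus\{i\}$ is independent. Lemma~\ref{connectivity}~(a), with
$s=t-1$, gives a lift of $W_{S}$. By Proposition~\ref{detect}~(a), this lift
has a left homotopy inverse.
\end{proof}

In the generic case the classes $y_{B}$ may prevent $q$ from being connected
enough to lift a fat wedge. When that happens, the lowest of them supplies a
sphere instead.

\begin{proposition}
\label{genericretract}
If an arrangement is generic and is not transversal, then there is a loop split
map $W\to M$ from a fat wedge $W$ of dimension less than $n$.
\end{proposition}

\begin{proof}
By hypothesis $c([m])>n$, so $m\geq 2$ and $[m]\notin\X$. Each $c_{i}$ is less
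than $n$, since otherwise $A_{i}=\{0\}$ would lie in the other subspaces. Put
\[t=\min\{d(S)\mid S\notin\X\},\qquad e=\min\{n-|B|\mid B\in\Y\},\]
with $e=\infty$ if $\Y$ is empty. In the basis of
Proposition~\ref{genericbasis}, every monomial of degree less than $t$ occurs,
and every other kind of element has degree at least $e$.
\smallskip

\noindent\emph{Case 1: $t\leq e$.} Here $q^{*}$ is an isomorphism in degrees
less than $t$. Choose $S\notin\X$ with $d(S)=t$. Then $|S|\geq 2$, and every
proper subset of $S$ lies in $\X$. Hence $\dim W_{S}\leq t-2$ and
$\dim W_{S}<n$. Lemma~\ref{connectivity}~(a), with $s=t-1$, gives a lift
$f\colon W_{S}\to M$.

If $c(S)>n$ then $S$ is dependent, and $f$ has a left homotopy inverse by
Proposition~\ref{detect}~(a). Otherwise $c(S)=n$ and $1\notin S$, by the
definition of $\X$. Then $\pi_{S}$ is an isomorphism. For each $i\in S$,
\[c\big((S\setminus\{i\})\cup\{1\}\big)=n-c_{i}+c_{1}\leq n,\]
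so $(S\setminus\{i\})\cup\{1\}$ is independent. Proposition~\ref{detect}~(b),
with $j=1$, shows that $f$ is loop split.
\smallskip

\noindent\emph{Case 2: $e<t$.} Now $q^{*}$ is an isomorphism in degrees less
than $e$, and it takes the monomial basis of $H^{e}(T)$ to part of the basis of
$H^{e}(M)$. Choose $B\in\Y$ with $n-|B|=e$. Let $z\in H_{e}(M)$ be the element
of the dual basis that corresponds to $y_{B}|_{M}$. All the monomials vanish on
$z$, so $q_{*}(z)=0$. By Lemma~\ref{connectivity}~(b), there is a map
$\alpha\colon S^{e}\to M$ on which $y_{B}$ takes the value $1$ and for which
$q\circ\alpha$ is null homotopic.

By Corollary~\ref{dimension}, $e\geq 2$ and $M_{B}$ has the homotopy type of a
complex of dimension at most $e$. Hopf's theorem then represents $y_{B}$ by a
map $g\colon M_{B}\to S^{e}$. Since $1\in B$, there is a map
\[(g,q_{1})\colon M_{B}\longrightarrow S^{e}\times S^{c_{1}-1}.\]
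The top cell of the product has dimension greater than $e$, so this map deforms
into $W=S^{e}\vee S^{c_{1}-1}$. We obtain a composite
\[
W\stackrel{\alpha\vee\mu_{1}}{\longrightarrow}M\longrightarrow
M_{B}\longrightarrow W.
\]
The maps $g\circ\alpha$ and $q_{1}\circ\mu_{1}$ have degree one, and
$q_{1}\circ\alpha$ is null homotopic. In homology the composite is therefore
triangular with ones on the diagonal, so it is a homotopy equivalence. Thus $W$
is a retract of $M$. Its dimension is $\max(e,c_{1}-1)<n$.
\end{proof}

For the example in the Introduction, $n=14$ and the real codimensions are
$4,4,4,8$. Then $\Y=\{\{1,2,4\},\{1,3,4\}\}$, $e=11$ and $t=13$, so Case~2
applies.

\begin{theorem}
\label{main}
For any arrangement that is not transversal, there is a loop split map
$W\to M$ from a fat wedge $W$ of dimension less than $n$.
\end{theorem}

\begin{proof}
If the arrangement has normal crossings, apply Proposition~\ref{ncretract}. If
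not, there are dependent sets $S$ with $A_{S}\neq\emptyset$. Choose one for
which $X=A_{S}$ has the largest dimension, and let $\bar{n}\leq n$ be the
codimension of $X$. Put $I=\{i\mid X\subseteq A_{i}\}$. Taking the origin in
$X$, the maps $\pi_{i}$ with $i\in I$ are linear and factor through $V/X$. They
define an arrangement in $V/X$ whose complement is homotopy equivalent to
$M_{I}$.

We claim that this arrangement is generic. Let $R\subseteq I$, so that
$A_{R}\supseteq X$. If $A_{R}=X$ then $\pi_{R}$ has rank $\bar{n}$, and
necessarily $\bar{n}\leq c(R)$. If $A_{R}\neq X$ then $A_{R}$ has larger
dimension than $X$. By the choice of $X$, the set $R$ is independent, so
$\pi_{R}$ has rank $c(R)<\bar{n}$. In both cases the rank is
$\min(c(R),\bar{n})$, as claimed.

This arrangement is not transversal, because $I$ contains the dependent set
$S$. Proposition~\ref{genericretract} therefore gives a loop split map
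$W\to M_{I}$ with $\dim W<\bar{n}$. By Lemma~\ref{localize}, there is a map
$M_{I}\to M$ with a left homotopy inverse. The composite $W\to M$ is loop
split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intromain}]
If $\A$ is transversal then $q\colon M\to T$ is a homotopy equivalence. This
proves (a), and a finite product of simply-connected spheres is elliptic. If
$\A$ is not transversal, compose the map $W\to M$ of Theorem~\ref{main} with
the map $S^{a}\vee S^{b}\to W$ of Lemma~\ref{fatwedge}~(b). The composite $f$
is loop split and $b\leq 3\dim W<3n$, which proves~(b). In this case
$\pi_{*}(S^{a}\vee S^{b})$ is a direct summand of $\pi_{*}(M)$. The rational
homotopy Lie algebra of $S^{a}\vee S^{b}$ is free on two
generators~\cite{FHT}, hence infinite dimensional, so $M$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introconj}]
Suppose that $M$ is elliptic. By Theorem~\ref{intromain} it is homotopy
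equivalent to a finite product of spheres. Spheres have finite homotopy
exponents at all primes, by James~\cite{J2} and Toda~\cite{T}, so $M$ does too.

Suppose that $M$ is hyperbolic, and let $f\colon S^{a}\vee S^{b}\to M$ be the
map of Theorem~\ref{intromain}~(b). It is split injective on homotopy groups.
Neisendorfer and Selick~\cite{NS} proved that the $p$-torsion in
$\pi_{*}(S^{a}\vee S^{b})$ has unbounded order for every $p$, which
completes~(a). The map $f$ induces an injective homomorphism of rational
homotopy Lie algebras whose source is free on two generators, which gives~(b).
Finally, Boyde~\cite[Theorem 1.3 and Section 2.3]{B} proved that for
$2\leq a\leq b$, every prime $p$ and every $r\geq 1$, the numbers $t_{k}$ for
$S^{a}\vee S^{b}$ satisfy
\[\liminf_{k}\frac{\ln t_{k}}{k}\geq\frac{\ln 2}{b-1}.\]
The numbers $t_{k}$ for $M$ are at least as large, and $b<3n$. This proves~(c).
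\end{proof}

\begin{remark}
For generalized moment-angle complexes the wedge retracts before
looping~\cite[Proposition 4.1]{HST}. For general arrangements, looping cannot
be avoided. Fix $u\neq 0$ in $\C^{2}$ and let
\[M=\{(z,w)\in\C^{2}\times\C^{2}\mid z\neq 0,\ w\neq 0,\ z+w\neq u\}.\]
This arrangement has normal crossings and is not transversal. By
Proposition~\ref{ncbasis}, $H^{*}(M)$ is the exterior algebra on three classes
of degree $3$, truncated above degree $6$. Products vanish on spheres, so any
sphere of positive dimension that is a retract of $M$ has dimension $3$. A
retraction onto $S^{3}\vee S^{3}$ would give two linearly independent classes
in $H^{3}(M)$ with zero product, and there are no such classes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBCG} A. Bahri, M. Bendersky, F.R. Cohen and S. Gitler, On free loop
spaces of toric spaces, \emph{Bol. Soc. Mat. Mexicana} \textbf{23} (2017),
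257--265.

\bibitem{BCHST} S. Basu, S. Chenery, R. Huang, L. Stanton and S. Theriault,
Local inertness of Poincar\'e duality complexes, arXiv:2608.17563.

\bibitem{B} G. Boyde, $p$-hyperbolicity of homotopy groups via $K$-theory,
\emph{Math. Z.} \textbf{301} (2022), 977--1009. Numbering as in
arXiv:2101.04591.

\bibitem{D1} G. Debongnie, Rational homotopy type of subspace arrangements with
a geometric lattice, \emph{Proc. Amer. Math. Soc.} \textbf{136} (2008),
2245--2252.

\bibitem{D2} G. Debongnie, The homotopy Lie algebra of the complements of
subspace arrangements with geometric lattices, \emph{Algebr. Geom. Topol.}
\textbf{7} (2007), 2007--2020.

\bibitem{E} B. Eldridge, Homotopy exponents of polyhedral products,
arXiv:2605.08707.

\bibitem{FN} E. Fadell and L. Neuwirth, Configuration spaces, \emph{Math.
Scand.} \textbf{10} (1962), 111--118.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy
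theory}, Graduate Texts in Math. \textbf{205}, Springer, 2001.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory},
Springer, 1988.

\bibitem{HST} Y. Hao, Q. Sun and S. Theriault, Moore's conjecture for
polyhedral products, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{167}
(2019), 23--33.

\bibitem{Ha} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press,
2002.

\bibitem{Hat} A. Hattori, Topology of $\C^{n}$ minus a finite number of affine
hyperplanes in general position, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}
\textbf{22} (1975), 205--219.

\bibitem{Hu} R. Huang, Local hyperbolicity, inert maps and Moore's conjecture,
arXiv:2504.09787.

\bibitem{HT} R. Huang and S. Theriault, Exponential growth in the rational
homology of free loop spaces and in torsion homotopy groups, arXiv:2105.04426.

\bibitem{HW} R. Huang and J. Wu, Exponential growth of homotopy groups of
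suspended finite complexes, arXiv:1706.02918.

\bibitem{J1} I.M. James, Reduced product spaces, \emph{Ann. of Math.}
\textbf{62} (1955), 170--197.

\bibitem{J2} I.M. James, On the suspension sequence, \emph{Ann. of Math.}
\textbf{65} (1957), 74--107.

\bibitem{NS} J. Neisendorfer and P. Selick, Some examples of spaces with or
without exponents, \emph{Current trends in algebraic topology, Part 1},
CMS Conf. Proc. \textbf{2}, Amer. Math. Soc., 1982, 343--357.

\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes},
Grundlehren Math. Wiss. \textbf{300}, Springer, 1992.

\bibitem{P} G.J. Porter, The homotopy groups of wedges of suspensions,
\emph{Amer. J. Math.} \textbf{88} (1966), 655--663.

\bibitem{T} H. Toda, On the double suspension $E^{2}$, \emph{J. Inst. Polytech.
Osaka City Univ. Ser. A} \textbf{7} (1956), 103--145.

\end{thebibliography}

\end{document}
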